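\documentclass{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propo}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ep}{\varepsilon}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\sgn}{sgn}

\title{Factor of IID perfect matchings in Cayley graphs:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Cs\'oka and Lippner that every non-amenable Cayley graph has a perfect matching which is a factor of IID.

The hard part of the theorem is to find short augmenting paths in the presence of odd cycles. We run Edmonds' weighted blossom search from all unmatched vertices at once and average its dual constraints over the edges. This also improves the bound on the length of the paths from $O(\log^3(1/\ep))$ to $O(\log(1/\ep))$, where $\ep$ is the density of unmatched vertices.
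\end{abstract}

\section{Introduction}

Let $G$ be a Cayley graph of a finitely generated group $\Gamma$, and give its vertices independent uniform labels from $[0,1]$. A random subgraph of $G$ is a factor of IID if it is computed from the labels by a measurable rule that commutes with the action of $\Gamma$. Lyons and Nazarov~\cite{LN} showed that a perfect matching can be obtained in this way when $G$ is non-amenable and bipartite. Cs\'oka and Lippner removed the second assumption, and the purpose of this paper is to give a simpler proof of their result.

\begin{theorem}[Cs\'oka and Lippner~\cite{CL}]\label{thm:main}
The Cayley graph of a non-amenable group, with respect to any finite symmetric generating set, has a factor of IID matching that almost surely covers every vertex.
\end{theorem}

As in~\cite{LN} and~\cite{CL}, the matching is built by flipping longer and longer augmenting paths. The process converges provided that a matching without short augmenting paths leaves very few vertices unmatched. In a bipartite graph this follows quickly from expansion, because an alternating walk can be shortened to an alternating path. Odd cycles destroy that argument, and most of~\cite{CL} is devoted to replacing it. The replacement follows the growth of a ``family'' attached to each obstructing vertex, and uses two nested growth estimates to find an augmenting path of length $O(\log^3(1/\ep))$ when the unmatched vertices have density $\ep$.

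We use a single averaging argument instead, and it gives length $O(\log(1/\ep))$. Say that a $d$-regular graph has \emph{large cuts} if at least $d+1$ edges leave every finite set of two or more vertices. As observed in~\cite{CL}, this is the only case that needs work.

\begin{theorem}\label{thm:short}
Let $G$ be a non-amenable Cayley graph with large cuts, of degree $d$ and spectral radius $\rho$, and put $C=8(d+2)/(1-\rho)^2$. Let $n\geq1$, and let $M$ be a factor of IID matching that almost surely has no augmenting path of length less than $2n$. Then the probability that a given vertex is unmatched is at most $C(1+1/C)^{1-n}$.
\end{theorem}

The combinatorial tool behind Theorem~\ref{thm:short} is classical. It is the search in Edmonds' weighted matching algorithm~\cite{Ed}, with the edge weights that Gabow~\cite{Ga17} uses to find shortest augmenting paths; see also~\cite{MV,GT,MN}. We develop the little that we need from scratch, keeping one path for each outer vertex as in~\cite{Ga76}. Comparing the total degrees of the two sides of an alternating search, and profiting from the extra boundary edge of an odd set, are ideas of~\cite{CL}. The new step is to apply this comparison to the dual variables of the search. They accumulate over time, so one inequality about them controls the whole history of the search.

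Some related statements already have shorter proofs. Cs\'oka, Lippner and Pikhurko~\cite{CLP} simplified the method of~\cite{CL} in a setting where vertices near a dense set may stay unmatched. Ebrahimnejad, Nagda and Oveis Gharan~\cite{ENO} found augmenting paths of logarithmic length in finite regular graphs whose nontrivial normalized eigenvalues are at most $1/11$ in absolute value. Kastner and Lyons~\cite{KL} proved a Baire category analogue of Theorem~\ref{thm:main}. We also note that the $O(\log^3(1/\ep))$ estimate of~\cite{CL} is stated for finite expanders and expander graphings as well. Theorem~\ref{thm:main} does not need that generality, and we do not treat it.

Section~\ref{sec:cuts} disposes of the graphs that do not have large cuts. Section~\ref{sec:limit} deduces Theorem~\ref{thm:main} from Theorem~\ref{thm:short}. Everything up to that point is known, and proofs are included to keep the paper self-contained. Theorem~\ref{thm:short} is proved in Section~\ref{sec:short}.

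\subsection{Notation and definitions}

Throughout, $G=(V,E)$ is an infinite Cayley graph of $\Gamma$, regarded as a simple graph of degree $d$. The identity is denoted by $o$, and $o'$ is a uniformly random neighbor of $o$, independent of the labels. For $A\subset V$ we write $\partial A$ for the set of edges with exactly one end in $A$.

Paths have no repeated vertices, and $|P|$ is the number of edges of the path $P$. Given a matching $M$, the \emph{mate} of a matched vertex $v$ is denoted by $\bar v$. A path is \emph{alternating} if its edges are alternately in and out of $M$, and \emph{augmenting} if in addition it joins two different unmatched vertices. To \emph{flip} an augmenting path is to replace $M$ by its symmetric difference with the path. The new matching covers the two ends and all vertices that were covered before.

A \emph{factor} is any structure on $G$, such as a set of edges or a function on $V$, that is a measurable $\Gamma$-equivariant function of the labels. If a factor $F\colon V\times V\to\mathbb R$ satisfies $\EE\sum_v|F(o,v)|<\infty$, then summing $\EE F(o,v)=\EE F(v^{-1},o)$ over $v$ gives the \emph{mass transport principle}
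\[ \EE\sum_{v} F(o,v)=\EE\sum_{v} F(v,o). \]
In words, the expected mass sent by $o$ equals the expected mass it receives. In particular, $o$ and $o'$ can be interchanged in expectations.

Let $Q$ be the operator that averages a function over the neighbors of each vertex. The \emph{spectral radius} $\rho$ is the norm of $Q$ on $\ell^2(V)$, and we put $\delta=1-\rho$. By Kesten's theorem~\cite{Ke}, $\Gamma$ is non-amenable if and only if $\delta>0$. We use $\delta$ in two ways. First, every finite $A\subset V$ satisfies
\begin{equation}\label{eq:iso}
|\partial A|=d|A|-d\langle Q\one_A,\one_A\rangle\geq\delta d|A|.
\end{equation}
Second, a factor cannot take nearly opposite values at the two ends of most edges. This is the $L^1$ form of the spectral gap used in~\cite{LN}.

\begin{lemma}\label{lem:gap}
Every bounded factor $w\colon V\to\mathbb R$ satisfies
\[ \EE|w(o)+w(o')|\geq\delta\,\EE|w(o)|. \]
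\end{lemma}

\begin{proof}
The square integrable factors $f\colon V\to\mathbb R$ form a Hilbert space with $\langle f,g\rangle=\EE f(o)g(o)$, on which $Q$ is a self-adjoint contraction. Suppose that $f$ has mean $0$ and norm $1$, and that $f(o)$ depends on finitely many labels. Then $\EE f(o)f(v)$ is nonzero only for a finite number $N$ of vertices $v$. The $k$-step transition probabilities of the random walk are at most $\rho^k$, so for even $k$ the spectral theorem and Jensen's inequality give
\[ |\langle Qf,f\rangle|^k\leq\langle Q^kf,f\rangle\leq N\rho^k. \]
Hence $|\langle Qf,f\rangle|\leq\rho$, and by density this holds for all $f$ of mean $0$ and norm $1$. Since $Q$ fixes the constants, $\langle Qf,f\rangle\geq-\rho\|f\|^2$ for every $f$. Equivalently,
\[ \EE(f(o)+f(o'))^2\geq2\delta\,\EE f(o)^2. \]
Now take $f=\sgn(w)\sqrt{|w|}$. Then $(f(o)+f(o'))^2\leq2|w(o)+w(o')|$, because $(\sqrt a+\sqrt b)^2\leq2(a+b)$ and $(\sqrt a-\sqrt b)^2\leq|a-b|$ for $a,b\geq0$.
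\end{proof}

\section{Small cuts in Cayley graphs}\label{sec:cuts}

The following dichotomy is from~\cite[Section 2]{CL}. Its proof is the usual argument with a smallest optimal set, which goes back to Mader~\cite{Ma}.

\begin{lemma}\label{lem:cuts}
If $d\geq3$, then either $G$ has large cuts, or it has a perfect matching that is preserved by all automorphisms.
\end{lemma}

\begin{proof}
Let $\lambda$ be the minimum of $|\partial A|$ over finite nonempty sets, and call the sets that attain it \emph{optimal}. Clearly $1\leq\lambda\leq d$. Suppose that $G$ does not have large cuts. Then some optimal set has at least two elements: if $\lambda=d$ take a set violating the condition, and if $\lambda<d$ take any optimal set. Let $A$ be a smallest optimal set with at least two elements. In fact $|A|\geq3$, since at least $2d-2>d$ edges leave any pair of vertices.

Let $A'\neq A$ be the image of $A$ under an automorphism, and suppose that it meets $A$. Checking edge by edge, we have
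\begin{align*}
|\partial(A\cap A')|+|\partial(A\cup A')|&\leq|\partial A|+|\partial A'|=2\lambda,\\
|\partial(A\setminus A')|+|\partial(A'\setminus A)|&\leq|\partial A|+|\partial A'|=2\lambda.
\end{align*}
The four sets on the left are finite and nonempty, so all of them are optimal. But $A\cap A'$ and $A\setminus A'$ are smaller than $A$, and one of them has at least two elements. This is a contradiction.

Thus the images of $A$ form an invariant partition of $V$. By transitivity, every vertex has the same number $k\geq1$ of neighbors outside its class. Now
\[ k|A|=\lambda\leq d\leq k+|A|-1, \]
so $(k-1)(|A|-1)\leq0$ and $k=1$. The edges between different classes form the required matching.
\end{proof}

\section{Flipping augmenting paths -- the proof of Theorem~\ref{thm:main}}\label{sec:limit}

For a factor matching $M$, let $\ep(M)$ be the probability that $o$ is unmatched. Short augmenting paths can be removed at a small cost, as in~\cite{EL,LN}.

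\begin{lemma}\label{lem:flip}
For every factor matching $M$ and every $n\geq1$ there is a factor matching $M'$ with no augmenting path of length less than $2n$, such that $M$ and $M'$ differ on an edge at $o$ with probability at most $2n\,\ep(M)$.
\end{lemma}

\begin{proof}
Split each label into a sequence of independent uniform labels, one for each round $j=1,2,\dots$. A path of length less than $2n$ is \emph{selected} in round $j$ if its $j$th labels increase from one end to the other, and are smaller than the $j$th labels of all other vertices within distance $2n$ of it. Almost surely every such path is selected infinitely often. If two paths selected in the same round meet, then one is an initial segment of the other, and if both are augmenting they are equal. So, starting from $M$, in each round we can flip all selected paths that are augmenting for the current matching.

A vertex is an end of a flipped path at most once, and only if it is unmatched in $M$. Hence each edge changes finitely often, and the matchings converge to a factor matching $M'$. An augmenting path for $M'$ of length less than $2n$ would be augmenting in all late rounds, so it would have been flipped. Finally, let the ends of each flipped path send unit mass to each of its at most $2n$ vertices. By mass transport, $o$ lies on a flipped path with probability at most $2n\,\ep(M)$.
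\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Non-amenability forces $d\geq3$. A deterministic invariant matching is a factor, so by Lemma~\ref{lem:cuts} we may assume that $G$ has large cuts. Start from the empty matching and apply Lemma~\ref{lem:flip} with $n=1,2,\dots$ in turn, obtaining $M_1,M_2,\dots$. By Theorem~\ref{thm:short}, $\ep(M_n)$ decays exponentially, so $\sum_n2(n+1)\ep(M_n)<\infty$. By the Borel--Cantelli lemma, almost surely the sequence $M_n$ is eventually constant at every vertex. Its limit is a factor matching in which each vertex is unmatched with probability $\lim_n\ep(M_n)=0$.
\end{proof}

\section{Short augmenting paths in Cayley graphs}\label{sec:short}

In this section $M$ is a factor matching with no augmenting path of length less than $2n$. We write $U$ for the set of unmatched vertices, and $\ep=\PP(o\in U)$.

\subsection{Sketch of the proof}

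\begin{enumerate}
\item We search from all of $U$ at once. Reached vertices are inner or outer, and the outer ones are grouped into odd sets called blossoms. In each time step outer vertices gain one unit of weight and inner vertices lose one.
\item The load of an edge is the sum of the weights of its ends, frozen once the edge lies inside a blossom. Since there is no short augmenting path, the search can run for $n$ steps without any load exceeding $2$.
\item Every inner vertex is matched to a blossom of its own, and at least $d$ edges leave each blossom. So the mean load never decreases, and blossoms with more than one vertex make it increase.
\item Only edges that meet the reached set carry any load. It follows that the average reached vertex has spent a bounded time in blossoms with more than one vertex and, by Lemma~\ref{lem:gap}, that its weight is bounded.
\item Therefore the average reached vertex was reached only a bounded time ago. This forces the reached set to grow exponentially.
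\end{enumerate}

\subsection{Search forests}

\begin{defin}
A \emph{search forest} consists of disjoint sets $O\supset U$ and $I$ of \emph{outer} and \emph{inner} vertices, a partition of $O$ into finite sets called \emph{blossoms}, and for each $v\in O$ an alternating path $P(v)$ of even length from $U$ to $v$, subject to the following conditions.
\begin{enumerate}
\item[(F1)] Each blossom $B$ has a vertex $b$, its \emph{base}, such that $M$ matches the vertices of $B\setminus\{b\}$ among themselves. The bases are exactly the vertices of $U$ and the mates of the inner vertices.
\item[(F2)] If $v$ lies in a blossom $B$ with base $b$, then $P(v)$ begins with $P(b)$ and stays in $B$ afterwards.
\item[(F3)] If $b\in U$, then $P(b)$ has length $0$. If $i\in I$, then $P(\bar\imath)$ consists of $P(x)$ for some outer vertex $x$, followed by $i$ and $\bar\imath$.
\end{enumerate}
A blossom is \emph{trivial} if it has one vertex. An edge is \emph{internal} if both of its ends lie in the same blossom. Vertices outside $O\cup I$ are \emph{unreached}.
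\end{defin}

By (F1), the unreached vertices are matched among themselves, and no edge of $M$ joins two different blossoms.

In (F3), call the blossom of $x$ the \emph{parent} of the blossom of $\bar\imath$. By (F2) the base of the parent has a shorter path than $\bar\imath$, so the blossoms form rooted \emph{trees}, one for each vertex of $U$. Let $\hat B$ be the blossom $B$ together with the mate of its base, if there is one. The sets $\hat B$ partition $O\cup I$. Repeated use of (F2) and (F3) gives the following description of the paths.
\begin{enumerate}
\item[(P)] Let $B_0,\dots,B_k$ be the chain of blossoms from a root to the blossom of $v$. Then $P(v)$ runs through $\hat B_0,\dots,\hat B_k$ in this order and visits nothing else, and it begins with $P(b)$ for the base $b$ of each $B_j$.
\end{enumerate}

\begin{defin}
The \emph{weights at time $t$} of a search forest are given by $w(v)=t-|P(v)|$ if $v$ is outer, $w(v)=-w(\bar v)$ if $v$ is inner, and $w(v)=0$ if $v$ is unreached. An edge $xy$ is \emph{tight} if $w(x)+w(y)=2$.
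\end{defin}

\begin{lemma}\label{lem:steps}
Let $xy$ be a non-internal edge that is tight at time $t$, where $x$ is outer and $y$ is not inner.
\begin{enumerate}
\item[(a)] If $y$ is unreached, we can \emph{grow} the forest: $y$ becomes inner and $\{\bar y\}$ becomes a blossom.
\item[(b)] If $y$ is outer and in the same tree as $x$, we can \emph{shrink}: some blossoms and inner vertices of this tree are merged into one blossom containing $x$ and $y$.
\item[(c)] If $y$ is outer and in another tree, there is an augmenting path of length $2t-1$.
\end{enumerate}
In cases (a) and (b) the result is a search forest with the same weights at time $t$.
\end{lemma}

\begin{proof}
In case (a) tightness says that $|P(x)|=t-2$. Let $P(\bar y)$ be $P(x)$ followed by $y$ and $\bar y$. It has length $t$, so both new vertices still have weight $0$.

In the other two cases $xy\notin M$, and tightness says that
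\[ |P(x)|+|P(y)|=2t-2. \]
In case (c) the two paths are disjoint by (P), and $xy$ joins them into an augmenting path.

In case (b), consider the path in the tree between the blossoms of $x$ and $y$. Let $B$ be its blossom nearest to the root, and let $B_1,\dots,B_r$ be its other blossoms. The new blossom is $B^*=B\cup\hat B_1\cup\dots\cup\hat B_r$, and its base is the base $b$ of $B$. All old paths are kept, and we need a path for each inner vertex $i\in B^*$. By (P), $i$ lies on exactly one of $P(x)$ and $P(y)$, say on $P(x)$. Let $P(i)$ follow $P(y)$, then the edge $yx$, and then $P(x)$ backwards from $x$ to $i$. This last part lies in sets $\hat B_j$ that $P(y)$ does not visit, and it begins and ends with an edge of $M$. So $P(i)$ is an alternating path, of even length
\[ |P(i)|=|P(y)|+1+|P(x)|-(|P(\bar\imath)|-1)=2t-|P(\bar\imath)|. \]
The new weight $t-|P(i)|=|P(\bar\imath)|-t$ of $i$ equals the old one. Conditions (F1) and (F3) clearly persist. So does (F2), since by (P) every old or new path $P(v)$ with $v\in B^*$ begins with $P(b)$ and stays in $B^*$ afterwards.
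\end{proof}

\subsection{Running the search}

Let $\mathcal F_0$ be the search forest with $O=U$, $I=\emptyset$ and trivial blossoms. For a search forest $\mathcal F_t$ we write $h_t$ for the function that is $1$ on its outer vertices, $-1$ on its inner vertices and $0$ elsewhere. We put $w_t=h_0+\dots+h_{t-1}$, with $w_0=0$.

\begin{propo}\label{prop:search}
There are factor search forests $\mathcal F_1,\dots,\mathcal F_n$, each obtained from the previous one by growing and shrinking, such that for $0\leq t<n$
\begin{equation}\label{eq:feasible}
w_{t+1}(u)+w_{t+1}(v)\leq2\quad\text{for every edge $uv$ that is not internal in $\mathcal F_t$.}
\end{equation}
\end{propo}

\begin{proof}
We maintain by induction that the trees of $\mathcal F_t$ are finite, that its weights at time $t$ are $w_t$, and that each of its non-internal edges $uv$ satisfies
\begin{equation}\label{eq:strict}
w_t(u)+w_t(v)\leq2,\quad\text{with strict inequality if }h_t(u)+h_t(v)>0.
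\end{equation}
This is clear for $t=0$. Assume it for some $t<n$.

Advance the time to $t+1$ without changing the forest. The weights become $w_t+h_t=w_{t+1}$. If $h_t(u)+h_t(v)\leq1$, then \eqref{eq:feasible} follows at once from \eqref{eq:strict}. Otherwise $u$ and $v$ are both outer. Then $w_t(u)+w_t(v)=2t-|P(u)|-|P(v)|$ is even and less than $2$, and \eqref{eq:feasible} follows again.

It remains to get rid of the tight edges described in Lemma~\ref{lem:steps}. First, for each unreached edge of $M$ that is joined to an outer vertex by a tight edge, choose one such tight edge and grow along it. These operations can be done simultaneously, and they add finitely many vertices to each tree. Then, in each tree separately, shrink as long as a tight edge joins two of its blossoms. This stops because the number of blossoms in the tree decreases. Whenever there is a choice, take the edge whose sorted pair of labels is lexicographically first. The resulting forest $\mathcal F_{t+1}$ is then a factor, and its weights at time $t+1$ are still $w_{t+1}$.

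No tight edge joins blossoms of different trees of $\mathcal F_{t+1}$, since it would give an augmenting path of length $2t+1<2n$. Nor does a tight edge join an outer vertex to an unreached one: the outer vertices of $\mathcal F_t$ were dealt with by growing, and a vertex that was never outer before has $w_{t+1}\leq0$. Together with \eqref{eq:feasible}, this proves \eqref{eq:strict} for $t+1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:short}}

Let $p_t$ be the probability that $o$ is reached in $\mathcal F_t$, so that $p_0=\ep$. We will show that
\begin{equation}\label{eq:growth}
p_0+\dots+p_{m-1}\leq Cp_m\qquad(1\leq m\leq n).
\end{equation}
This is enough. Indeed, if $\sigma_m$ denotes the left hand side, then $\sigma_1=\ep$ and $\sigma_{m+1}\geq(1+1/C)\sigma_m$, so $\ep(1+1/C)^{n-1}\leq\sigma_n\leq C$.

Fix $m$, and let $z(v)$ be the number of times $t<m$ at which $v$ lies in a nontrivial blossom of $\mathcal F_t$. Once $v$ is reached, it keeps the same value $h_t(v)=\pm1$ until it enters a nontrivial blossom, and from then on it is always in one. So the number of times $t<m$ at which $v$ is reached is at most $|w_m(v)|+2z(v)$. Taking expectations,
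\begin{equation}\label{eq:age}
p_0+\dots+p_{m-1}\leq\EE|w_m(o)|+2\,\EE z(o).
\end{equation}

To bound the right hand side, define the \emph{load} of an edge $uv$ by
\[ L(uv)=\sum_{t<m}r_t(uv),\qquad r_t(uv)=\begin{cases}0&\text{if $uv$ is internal in $\mathcal F_t$,}\\ h_t(u)+h_t(v)&\text{otherwise.}\end{cases} \]
An internal edge stays internal, so $L\leq2$ by \eqref{eq:feasible}. Also $L(uv)=0$ unless $u$ or $v$ is reached in $\mathcal F_m$. Hence the positive part of the load satisfies
\begin{equation}\label{eq:upper}
\EE L^+(oo')\leq4p_m.
\end{equation}

Next we bound the mean load from below. Put $\kappa=\delta/(d+1)$. A trivial blossom has $|\partial B|/d=1$. A nontrivial one has $|\partial B|\geq d+1$, so by \eqref{eq:iso}
\[ \frac{|\partial B|}{d}=\frac{|\partial B|}{d+1}+\frac{|\partial B|}{d(d+1)}\geq1+\kappa|B|. \]
Consider the following transport in $\mathcal F_t$. Each outer vertex sends to the base of its blossom mass $1/d$ for each of its non-internal edges, and a further mass $-\kappa$ if the blossom is nontrivial. Each inner vertex sends mass $-1$ to its mate. By (F1) only bases receive anything. Each base receives at least $1$ from its own blossom, so its total is at least $0$ if it is matched and at least $1$ if it is in $U$. Thus the expected mass received by $o$ is at least $\ep$. Since $o$ and $o'$ are interchangeable, the expected mass sent by $o$ is
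\[ \tfrac12\,\EE r_t(oo')-\kappa\,\PP(\text{$o$ lies in a nontrivial blossom of $\mathcal F_t$}). \]
Applying the mass transport principle and summing over $t<m$, we get
\begin{equation}\label{eq:lower}
\EE L(oo')\geq2m\ep+2\kappa\,\EE z(o)\geq0.
\end{equation}

Since $L\leq L^+$ and $|L|=2L^+-L$, inequalities \eqref{eq:upper} and \eqref{eq:lower} give
\[ \EE z(o)\leq2p_m/\kappa\qquad\text{and}\qquad\EE|L(oo')|\leq8p_m. \]
Finally, $w_m(o)+w_m(o')-L(oo')$ is twice the number of times $t<m$ at which $oo'$ is internal, so it lies between $0$ and $2z(o)$. By Lemma~\ref{lem:gap},
\[ \delta\,\EE|w_m(o)|\leq\EE|w_m(o)+w_m(o')|\leq8p_m+2\,\EE z(o). \]
Substituting into \eqref{eq:age} and using $\delta\leq1$, we obtain
\[ p_0+\dots+p_{m-1}\leq\frac{8p_m+4\,\EE z(o)}{\delta}\leq\left(\frac8\delta+\frac{8(d+1)}{\delta^2}\right)p_m\leq Cp_m. \]
This is \eqref{eq:growth}, and the proof is complete. \qed

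\begin{remark}
The same computation recovers the corollary of~\cite{CL} that every infinite Cayley graph, amenable or not, has an invariant random perfect matching. Inequalities \eqref{eq:upper} and \eqref{eq:lower} hold for $\delta=0$ too, and with $m=n$ they give $\ep\leq2/n$. So if $G$ has large cuts, the matchings $M_n$ obtained from Lemma~\ref{lem:flip} satisfy $\ep(M_n)\to0$, and any weak limit point of their laws on $\{0,1\}^E$ is an invariant random perfect matching. Otherwise either Lemma~\ref{lem:cuts} provides one, or $d=2$. In the last case $G$ is a line, and we pick one of its two perfect matchings uniformly.
\end{remark}

\end{document}
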